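\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Rainbow trees and Alpern's Lemma for $\mathbb R^d$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite sets of boxes in general position measurably tile the orbits of every free, measure preserving $\R^d$ action. General position means that incommensurable sides in the same direction satisfy no rational relation. The criterion is that the set contain $d+1$ boxes forming a tree with one edge for each coordinate direction, where an edge joins two boxes that are incommensurable in that direction only. The boxes of such a tree can be used in any prescribed proportions. This identifies all the subfamilies of Rudolph's $2^d$ rectangles that suffice. We also determine, with no hypothesis on the sides, which finite sets of squares tile every free $\R^2$ action. Three squares can be enough.
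\end{abstract}

\maketitle

\section{Introduction}

Alpern's Lemma \cite{Alpern} is a criterion. A finite set of intervals tiles the orbits of every free, measure preserving $\Z$ action exactly when the lengths have no common divisor, and the proportion of space given to each interval can then be prescribed. Prikhodko \cite{Prikhodko} and \c Sahin \cite{Sahin} extended this to $\Z^d$ actions, where one checks the same condition in each coordinate. For flows, Rudolph \cite{R1} showed that any two incommensurable lengths suffice, and Krengel \cite{Krengel} prescribed the proportions.

For $\R^d$ actions the literature gives examples rather than a criterion. Rudolph \cite{R2} used the $2^d$ boxes whose sides are $1$ or $\alpha$; see \cite{Slutsky} for the Borel setting. Kra, Quas and \c Sahin \cite{KQS} found a particular family of $d+1$ boxes that works when $\alpha$ is not algebraic of degree at most $d$. They also proved that two rectangles never suffice in the plane. In this paper we give a criterion in every dimension for boxes in general position, and a criterion for squares in the plane.

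\subsection{Boxes in general position}
Let $\CT$ be a finite set of axis-parallel boxes, and let $Y_\CT$ be the space of tilings of $\R^d$ by their translates. As in \cite{KQS}, a probability preserving action $(X,\mu,\{T_v\}_{v\in\R^d})$ is \emph{$\CT$-tileable} if it has a measurable equivariant map to $Y_\CT$. We call $\CT$ \emph{universal} if every free action is $\CT$-tileable.

\begin{definition*}
Two boxes are \emph{$j$-adjacent} if their $j$th sides are incommensurable and their $i$th sides are commensurable for all $i\ne j$. A \emph{rainbow tree} is a tree whose vertices are $d+1$ boxes and whose edges are labeled $1,\dots,d$, with edge $j$ joining $j$-adjacent boxes.

The set $\CT$ is in \emph{general position} if, for each $j$, any pairwise incommensurable $j$th sides of its boxes are linearly independent over $\Q$.
\end{definition*}

\begin{thm}\label{thm:main}
For a finite set $\CT$ of boxes in general position in $\R^d$, the following are equivalent:
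\begin{enumerate}
\item $\CT$ is universal;
\item the translation action on the Poisson point process is $\CT$-tileable;
\item $\CT$ contains a rainbow tree.
\end{enumerate}
\end{thm}

Sufficiency does not need general position, and it comes with Alpern's control of the proportions.

\begin{thm}\label{thm:tree}
Let $\CT$ be the vertex set of a rainbow tree and let $(p_r)_{r\in\CT}$ be a strictly positive probability vector. Every free, probability preserving $\R^d$ action has a $\CT$-tiling in which the origin lies in a translate of $r$ with probability $p_r$.
\end{thm}

Rudolph's boxes are in general position, so Theorem~\ref{thm:main} decides which of their subfamilies are universal. The minimal ones all have $d+1$ members. One example is the unit cube together with the $d$ boxes having exactly one side $\alpha$. In contrast, the $2^{d-1}$ boxes with an even number of sides $\alpha$ are not universal, although their projection to each coordinate hyperplane is Rudolph's entire family. So, unlike in $\Z^d$, the obstruction cannot be detected in lower dimensions.

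The tiles of \cite{KQS} can be assembled into the boxes $[0,\alpha)^i\times[0,1)^{d-i}$, $0\le i\le d$, which form a rainbow path. Theorem~\ref{thm:tree} therefore gives the tiling theorem of \cite{KQS} for every irrational $\alpha\in(0,1)$.

\subsection{Squares}
Rational relations among the sides allow a second mechanism.

\begin{thm}\label{thm:squares}
A finite set of squares is universal for $\R^2$ actions if and only if it contains three squares whose sides are pairwise incommensurable and linearly dependent over $\Q$.
\end{thm}

For instance, squares of sides $1$, $\sqrt2$ and $1+\sqrt2$ tile the orbits of every free $\R^2$ action. By Dehn's Theorem \cite{Dehn}, a rectangle assembled from squares has commensurable sides, so squares cannot be assembled into a rainbow tree. We do not obtain a criterion for arbitrary sets of boxes.

\subsection{Outline}
In Section~\ref{sec:tree} we prove Theorem~\ref{thm:tree} by projecting stepped surfaces in $\R^{d+1}$. The projection is in the spirit of de Bruijn \cite{deBruijn}, and the tower argument follows the scheme of \cite{R2,RS,KQS}.

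Section~\ref{sec:structure} concerns invariant measures on tilings. Following Dehn, we change the side lengths by additive functions. We show that, unless the tile frequencies factor, a typical tiling lifts to an asymptotically flat surface in a lattice of higher rank. This replaces the explicit description of two-tile tilings by staircases in \cite{KQS}. In Section~\ref{sec:necessity} we show that each missing tile type constrains this surface. Either the constraints produce a factor of zero entropy, or the remaining freedom produces a rainbow tree.

Theorem~\ref{thm:squares} is proved in Section~\ref{sec:squares}, using the discrete convex functions known as hives \cite{KT}.

\section{Stepped surfaces and the proof of Theorem~\ref{thm:tree}}\label{sec:tree}

\subsection{Tilings from stepped surfaces}
Fix a rainbow tree with vertex set $\CV$, and let $j^+,j^-$ be the endpoints of edge $j$. Deleting this edge leaves two subtrees, on each of which the $j$th sides are commensurable. Passing to common multiples replaces each box by a grid of its copies, so we may assume that these sides are equal.

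For $r\in\CV$ let $j(r)$ be the endpoint of $j$ farther from $r$. The box $r$ then has sides $\ell_{j,j(r)}$, where each ratio $\ell_{j,j^+}/\ell_{j,j^-}$ is irrational. Removing leaves one at a time shows:
\begin{equation}\label{eq:match}
\parbox{0.8\textwidth}{$j\mapsto j(r)$ is the only bijection from the edges to $\CV\setminus\{r\}$ that sends each edge to one of its endpoints.}
\end{equation}
Below, a pair $(j,u)$ always consists of an edge and one of its endpoints.

Choose positive numbers $\nu_u$ $(u\in\CV)$ and $\lambda_1,\dots,\lambda_d$, linearly independent over the field generated by the $\ell_{j,u}$, such that
$\kappa_{j,u}=\lambda_j/(\ell_{j,u}\nu_u)\ge1$. Define $\bar P\colon\R^\CV\to\R^d$ by
\[
\bar P_j(z)=\lambda_j\bigl(z_{j^+}/\nu_{j^+}-z_{j^-}/\nu_{j^-}\bigr).
\]
Its kernel is $\R\nu$.

Let $q_{j,u}\colon\Z\to\R$ be functions whose increments are positive integer multiples of $\ell_{j,u}$, with $q_{j,u}(m)-\lambda_jm/\nu_u$ bounded. Extend $q_{j,u}$ continuously to $\R$, making it affine on the \emph{$j$th slot} $m+[\frac{j-1}d,\frac jd]$ of each interval $[m,m+1]$ and locally constant elsewhere. Put
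\[
P_j(z)=q_{j,j^+}(z_{j^+})-q_{j,j^-}(z_{j^-}).
\]
Let $I$ be a nonempty proper subset of $\Z^\CV$ that is closed under decreasing coordinates. Its \emph{stepped surface} $\Sigma$ is the boundary of $\bigcup_{n\in I}(n+[-1,0]^\CV)$.

\begin{lem}\label{lem:stepped}
Up to a null set, $P$ maps each unit facet of $\Sigma$ perpendicular to $e_r$ onto a box that is a grid of translates of $r$. These boxes tile $\R^d$.
\end{lem}

\begin{proof}
Cut the facet into $d^d$ cubes according to the slots of the coordinates $z_u$, $u\neq r$. On each cube $P$ is affine. The $(j,u)$ entry of its matrix is nonzero only if $u$ is an endpoint of $j$ and $z_u$ is in the $j$th slot. By \eqref{eq:match}, the matrix is nonsingular on exactly one cube, the one where $z_{j(r)}$ is in the $j$th slot for every $j$. There it has one nonzero entry in each row and column. The image is thus a box whose $j$th side is an increment of $q_{j,j(r)}$.

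By \eqref{eq:match} again, the determinant of $\bar P$ on the facet has a single nonzero term, and it has the same sign as the determinant of $P$ on this cube.

Every line parallel to $\nu$ meets $\Sigma$ exactly once, so $\bar P|_\Sigma$ is a homeomorphism onto $\R^d$. The map $P\circ(\bar P|_\Sigma)^{-1}$ is piecewise affine with nonnegative Jacobian. It is at bounded distance from the identity, so it has degree one. Hence almost every point has exactly one preimage.
\end{proof}

\subsection{Steering a torus}
The next lemma supplies a stepped surface along every orbit.

\begin{lem}[Steering Lemma]\label{lem:steer}
Let $(X,\mu,T)$ be a free $\R^d$ action, $A\colon\R^d\to\R^k$ a linear map, $w\in\R^k$ a vector with rationally independent coordinates, and $\epsilon>0$. There are numbers $N_n\to\infty$ and measurable maps $\phi\colon X\to\T^k$ and $h\colon\R^d\times X\to\R$ such that, on an invariant set of full measure:
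\begin{enumerate}
\item $h(s+t,x)=h(s,x)+h(t,T_sx)$, and $h(\cdot,x)$ is $\epsilon$-Lipschitz;
\item $\phi(T_tx)=\phi(x)+At+h(t,x)w$;
\item $\sup\{|h(t,x)|\colon t\in[-N_n,N_n]^d\}=o(N_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $S_n\geq1$ so that $[0,S_n]w$ is $2^{-n}$-dense in $\T^k$. We choose inductively numbers $N_n$, concentric cubes $Q_n'\subset Q_n$ with boundaries $S_n/\epsilon$ apart, and Rohlin towers of shape $Q_n$ with bases $B_n$; these exist by \cite{Lind}.

Take $N_n>N_{n-1}+n(S_1+\dots+S_n)+\diam Q_{n-1}$. Then take the cubes so large, and the error so small, that every $x$ outside a set of measure $2^{-n}$ has the form $T_{t_n}b_n$ with $b_n\in B_n$ and $\dist(t_n,\R^d\setminus Q_n')>nN_n$. By the Borel--Cantelli Lemma, for almost every $x$ this representation exists for all large $n$ and $\dist(t_n,\R^d\setminus Q_n')/N_n\to\infty$. The set of such $x$ is invariant.

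Let $\chi_n$ be an $(\epsilon/S_n)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $Q_n'$ and to $0$ outside $Q_n$. For $b\in B_n$ we define an $\epsilon$-Lipschitz function $h_n(\cdot,b)$ supported in $Q_n'$, starting with $h_1=0$. Given $b\in B_{n+1}$, list the vectors $v_i$ with $T_{v_i}b\in B_n$ and $v_i+Q_n\subset Q'_{n+1}$. The cubes $v_i+Q_n$ are disjoint. Choose $s_i\in[0,S_n]$ measurably so that $Av_i+s_iw$ is within $2^{-n}$ of $0$ in $\T^k$, and set
\[
h_{n+1}(t,b)=\sum_i\bigl(h_n(t-v_i,T_{v_i}b)+s_i\chi_n(t-v_i)\bigr).
\]
The gradients of the terms have essentially disjoint supports, so this function is $\epsilon$-Lipschitz. Also $|h_{n+1}|\le S_1+\dots+S_n$.

Define $\phi_n(T_tb)=At+h_n(t,b)w$ on the $n$th tower. On $v_i+Q'_n$, the function $h_{n+1}(\cdot,b)$ differs from $h_n(\cdot-v_i,T_{v_i}b)$ by the constant $s_i$, and $\phi_{n+1}$ differs from $\phi_n$ by $Av_i+s_iw$. Hence $\phi=\lim\phi_n$ exists on our invariant set. Moreover, for large $n$ and $t\in[-N_n,N_n]^d$, the quantity $h_m(t_m+t,b_m)-h_m(t_m,b_m)$ is independent of $m\ge n$. Call it $h(t,x)$. All three properties follow.
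\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}
Put $\beta_u=p_u/\nu_u$, so that $\beta\cdot\nu=1$. Let $M\colon\R^d\to\R^\CV$ be the right inverse of $\bar P$ with image $\beta^\perp$. Then $z=M\bar Pz+(\beta\cdot z)\nu$ for every $z$. Define
\[
\iota\colon\R^\CV\to\R^{\CV}\times\R^{2d},\qquad \iota(z)=\bigl(z,(\kappa_{j,u}z_u)_{(j,u)}\bigr).
\]
The coordinates of $\iota(\nu)$ are the numbers $\nu_u$ and $\lambda_j/\ell_{j,u}$. They are rationally independent, by the choice of $\nu,\lambda$ and the irrationality of $\ell_{j,j^+}/\ell_{j,j^-}$. Apply the Steering Lemma with $A=\iota M$, $w=\iota(\nu)$, and $\epsilon$ so small that $\epsilon|\bar Pe_u|<\beta_u$ for all $u$.

Given $x$, lift $\phi(x)$ to a point $(\sigma,\theta)\in\R^\CV\times\R^{2d}$ and set
\begin{align*}
q_{j,u}(m)&=\ell_{j,u}\bigl(\lfloor\theta_{j,u}+\kappa_{j,u}(m-\sigma_u)\rfloor-\theta_{j,u}\bigr),\\
I&=\{n\in\Z^\CV\colon\beta\cdot(n-\sigma)\le h(\bar P(n-\sigma),x)\}.
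\end{align*}
By the choice of $\epsilon$, the set $I$ is nonempty, proper and closed under decreasing coordinates. Lemma~\ref{lem:stepped} gives a $\CT$-tiling $\Phi(x)$, which is measurable in $x$ and independent of the lift.

Replacing $x$ by $T_tx$ adds $\iota(\delta)$ to $(\sigma,\theta)$, where $\delta=Mt+h(t,x)\nu$. This leaves the integer parts above unchanged, and by the cocycle identity it leaves $I$ unchanged. It subtracts $\bar P\delta=t$ from $P$. So $\Phi$ is equivariant.

It remains to compute the proportions. Let $M_r$ and $\bar P_r$ be the matrices obtained by deleting row $r$ and column $r$, respectively. A facet perpendicular to $e_r$, at position $n$, is determined by the coordinates $(n_u)_{u\ne r}$. Its box lies at bounded distance from $t=\bar P(n-\sigma)$, and $n-\sigma=Mt+h(t,x)\nu+O(1)$.

Take $N$ in the sequence $(N_n)$. If the box meets $[-N,N]^d$, then $(n_u)_{u\ne r}$ is within $o(N)$ of a fixed translate of $M_r[-N,N]^d$. The volume of the box is a product of increments, one depending on each of these coordinates. Its average over large cubes of indices therefore tends uniformly to $\prod_j\lambda_j/\nu_{j(r)}=|\det\bar P_r|$. So copies of $r$ cover at most a proportion $|\det M_r\det\bar P_r|+o(1)$ of $[-N,N]^d$.

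The signed maximal minors of $\bar P$ and $M$ are proportional to $\nu$ and $\beta$, and $\det(\bar PM)=1$. The Cauchy--Binet formula then gives $\det M_r\det\bar P_r=\beta_r\nu_r=p_r$. The bounds sum to $1$, so the proportions converge to $p_r$. Taking expectations completes the proof. \qed

\section{The structure of invariant tilings}\label{sec:structure}

For each $j$, fix a finite set $C_j$ and rationally independent lengths $\ell_{j,c}>0$, $c\in C_j$. In this section and the next, the tiles are translates of the half-open boxes $\prod_j[0,\ell_{j,c_j})$, and $c=(c_1,\dots,c_d)$ is called the \emph{type} of the tile. We fix an invariant probability measure $\mu$ on the tilings that is ergodic in each coordinate direction. Let $\rho_c$ be the mean number of tiles of type $c$ per unit volume. We say that $c$ \emph{occurs} if $\rho_c>0$. Almost surely no other types appear.

\subsection{Addresses and weights}
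Put $G=\bigoplus_j\Z^{C_j}$, $V_j=\R^{C_j}$ and $V=\bigoplus_jV_j$. Let $\pi_j$ be the linear form on $V_j$ taking the values $\ell_{j,c}$ on the standard basis. It is injective on $\Z^{C_j}$. Write $\pi=(\pi_1,\dots,\pi_d)\colon V\to\R^d$. For a tile $\tau$ of type $c$, let $a_j(\tau)\in V_j$ be the basis vector indexed by $c_j$.

\begin{lem}\label{lem:address}
Almost surely, the lower corners of all tiles lie in one coset of $\pi(G)$.
\end{lem}

\begin{proof}
The $j$th coordinates of the corners of the tiles meeting a line parallel to $e_j$ lie in one coset of $\pi_j(\Z^{C_j})$. The event that the lines through $0$ and $v$ give the same coset is invariant under the flow in direction $e_j$. For small $v$ it has positive probability, since $0$ and $v$ may lie in the same tile. It therefore has probability one. By stationarity this extends to all $v$, and every tile contains a rational point.
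\end{proof}

Root the tiling at a tile $\tau_0$, with its lower corner at the origin. Each tile $\tau$ then has an \emph{address} $g(\tau)\in G$, defined by requiring its lower corner to be $\pi(g(\tau))$. Changing the root translates all addresses. Let $P^0$ be the Palm measure on rooted tilings, normalized so that the root has type $c$ on a set of measure $\rho_c$. It is invariant under measurable partial bijections that change the root; this is the mass transport principle \cite{Mecke}.

A \emph{weight} is a tuple $f=(f_1,\dots,f_d)$ of linear forms $f_j$ on $V_j$, nonnegative on the standard bases. We call a form, or a weight, \emph{positive} if these values are all positive. We also regard $f$ as a linear map $V\to\R^d$. The \emph{$f$-box} of a tile is
\[
\tau^f=f(g(\tau))+\prod_j\bigl[0,f_j(a_j(\tau))\bigr),
\]
and the \emph{frequency polynomial} is the multilinear form
\[
\Delta(f)=\int\operatorname{vol}(\tau_0^f)\,dP^0=\sum_c\rho_c\prod_jf_j(e_{c_j}).
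\]
Thus $\Delta(\pi)=1$. We write $(f;f_j')$ for $f$ with its $j$th entry replaced by $f_j'$, and similarly for two entries.

Suppose that the $f$-boxes almost surely partition $\R^d$. Consider rooted tilings with a marked point in $\tau_0^f$, with the probability measure $\mu_f=(P^0\times\text{Lebesgue})/\Delta(f)$. Let $\R^d$ act by moving the marked point and changing the root accordingly. By mass transport this action preserves $\mu_f$, and it is ergodic because $\mu$ is. Extend addresses to points $x\in\tau^f$ by interpolation:
\[
g_j(x)=g_j(\tau)+\frac{x_j-f_j(g_j(\tau))}{f_j(a_j(\tau))}\,a_j(\tau).
\]
When working with $\mu_f$ we move the marked point to $0$ and subtract $g(0)$. Then $g\colon\R^d\to V$ has stationary increments and $f(g(x))=x$.

For fixed $v$ the process $g(v+se_k)-g(se_k)$ is stationary in $s$, so it is $o(s)$ in probability. By ergodicity:
\begin{equation}\label{eq:const}
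\parbox{0.8\textwidth}{if a linear form of $g(se_k)/s$ almost surely has a finite limit, then the limit is almost surely constant.}
\end{equation}

\begin{lem}[Deformation Lemma]\label{lem:deform}
Let $f$ be a weight with $\Delta(f)>0$. Almost surely:
\begin{enumerate}
\item the nonempty $f$-boxes partition $\R^d$;
\item if $f_j$ is positive, then $g_j$ is continuous on each line parallel to $e_j$;
\item if $f_j$ is positive and $f_j'$ is a linear form on $V_j$, then
\[f_j'(g_j(se_j))/s\to\Delta(f;f_j')/\Delta(f)\quad\text{as }s\to\pm\infty.\]
\end{enumerate}
Statements (1) and (2) hold simultaneously for all positive weights.
\end{lem}

\begin{proof}
Start with $\pi$ and replace its entries one at a time. Suppose that (1) holds for a weight $f$ with $f_j=\pi_j$. If $\tau^f$ and $\tau'^f$ are consecutive on a line parallel to $e_j$, then $g_j(\tau')$ and $g_j(\tau)+a_j(\tau)$ have the same image under $\pi_j$, and so are equal. This is (2). The Birkhoff Theorem and \eqref{eq:const} give (3), the limit being the mean slope.

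Now replace $\pi_j$ by a nonnegative form $f_j'$ with $\Delta(f;f'_j)>0$. By (2), the new intervals on each line parallel to $e_j$ are consecutive. They exhaust every line if $f_j'$ is positive, and by (3) they exhaust almost every line in any case. The nonempty new boxes have finitely many shapes, are disjoint and cover almost every point. Being half-open, they partition $\R^d$. This proves (1) for all weights with $\Delta(f)>0$.

Finally, we may replace the $j$th entry last. If $f_j$ is positive, this step does not change the sequence of tiles on any line parallel to $e_j$. So (2) holds, and (3) follows as before.
\end{proof}

\subsection{Transverse drift}
Across a line parallel to $e_j$, the increments of $g_j$ need not be integrable. We show that they still have a drift when $\Delta$ is an irreducible polynomial. The first lemma is a variant of a theorem of Kesten \cite{Kesten}.

\begin{lem}\label{lem:kesten}
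Let $S\colon\R\to\R$ be a random step function with stationary increments and locally finitely many jumps. Suppose that $S$ tends to $+\infty$ or $-\infty$ at each end of $\R$. Then $S(s)/s$ almost surely has a nonzero, possibly infinite, limit as $|s|\to\infty$.
\end{lem}

\begin{proof}
By symmetry, restrict to the invariant event that $S(s)\to+\infty$ as $s\to+\infty$. The function $S_-(s)=\inf_{t\ge s}S(t)$ is finite, nondecreasing and unbounded, and has stationary increments. By the Birkhoff Theorem, $S_-(s)/s\to\lambda\in(0,\infty]$ as $s\to\pm\infty$. Since $S-S_-$ is stationary, the limit of $S$ at $-\infty$ must be $-\infty$.

Hence $S_+(s)=\sup_{t\le s}S(t)$ is finite, and $S_+(s)/s$ also converges. Its limit is $\lambda$, because $S_+-S_-$ is stationary. Now use $S_-\le S\le S_+$.
\end{proof}

\begin{lem}[Drift Lemma]\label{lem:drift}
If $\Delta$ is irreducible, there are a positive weight $b$ and vectors $l_1,\dots,l_d\in V$ such that, $\mu_b$-almost surely, $g(se_k)/s\to l_k$ as $s\to\pm\infty$.
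\end{lem}

\begin{proof}
For $j\ne k$ consider the polynomial
\[
D_{jk}=\Delta(b)\Delta(b;f_j,f_k)-\Delta(b;f_j)\Delta(b;f_k)
\]
in the variables $b,f_j,f_k$. If it vanished identically, the irreducible polynomial $\Delta(b)$ would divide $\Delta(b;f_j)$ or $\Delta(b;f_k)$. This is impossible, since these do not involve $b_j$ and $b_k$ respectively. Fix a positive weight $b$ for which every $D_{jk}$ is a nonzero bilinear form in $(f_j,f_k)$.

By Lemma~\ref{lem:deform}(3) and \eqref{eq:const}, it suffices to show that $g_k(se_j)/s$ has a finite limit for $j\ne k$. Take $j=1$ and $k=2$. Let $f_1,f_2$ be positive forms with $D_{12}\ne0$. The forms $f_2$ that arise in this way span $V_2^*$. In the $b$-tiling, put
\[
U(s,y)=f_1\bigl(g_1(se_1+ye_2)\bigr),\qquad W(s,y)=f_2\bigl(g_2(se_1+ye_2)\bigr).
\]
Then $U$ is uniformly Lipschitz in $s$. The function $W$ is increasing and uniformly bi-Lipschitz in $y$, and is a right continuous step function of $s$. We must show that $W(s,0)/s$ has a finite limit.

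Define $y_t(s)$ by $W(s,y_t(s))=t$, and let $U_t(s)=U(s,y_t(s))$. The curve $y=y_t(s)$ becomes a line parallel to $e_1$ in the $(b;f_2)$-tiling. By the Deformation Lemma and Fubini's Theorem, almost surely, for $t=0$ and for almost every $t$,
\begin{equation}\label{eq:slopes}
\frac{U_t(s)-U(s,0)}s\longrightarrow\frac{\Delta(b;f_1,f_2)}{\Delta(b;f_2)}-\frac{\Delta(b;f_1)}{\Delta(b)}\ne0
\end{equation}
as $s\to\pm\infty$.

We claim that \emph{if $t$ lies in the closed interval between $W(s-,0)$ and $W(s,0)$, then $U_t(s)=U(s,0)$.} Choose $y$ with $W(s-,y)=t$. By hypothesis, $0$ lies between $y$ and $y_t(s)$. For $0\le\lambda\le1$, the positive form $(1-\lambda)b_2+\lambda f_2$ gives the height function $W^\lambda(s,y)=(1-\lambda)y+\lambda W(s,y)$. Define $y(\lambda)$ by
\[
W^\lambda(s,y(\lambda))=W^\lambda(s-,y).
\]
Lemma~\ref{lem:deform}(2), applied with this form in place of $b_2$, gives $U(s,y(\lambda))=U(s-,y)$ for every $\lambda$. As $y(\lambda)$ moves continuously from $y$ to $y_t(s)$, it passes through $0$. This proves the claim.

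By the claim and \eqref{eq:slopes}, for $t=0$ and almost every $t$, the function $W(s,0)-t$ is nonzero and of constant sign near each end of $\R$. So $W(s,0)$ has a limit in $[-\infty,\infty]$ at each end. On the event that one of these limits is finite, the stationary sequence $W(n+1,0)-W(n,0)$ tends to $0$, and so vanishes. Then $W(n,0)=0$ for all $n$, which contradicts the case $t=0$. Lemma~\ref{lem:kesten} now shows that $W(s,0)/s$ has a nonzero, possibly infinite, limit. Since $D_{12}$ is symmetric in the two directions, so does $U(0,y)/y$.

To see that the first limit is finite, put $y=y_0(s)$. We have $U(s,y)=U_0(s)=O(|s|)$, and so $U(0,y)=O(|s|)$ by the Lipschitz bound. As $U(0,y)/y$ has a nonzero limit, $y=O(|s|)$. Finally $|W(s,0)|=|W(s,0)-W(s,y)|=O(|s|)$.
\end{proof}

\subsection{Flatness}

\begin{prop}[Flatness]\label{prop:flat}
If $\Delta$ is irreducible, there is a $d$-dimensional subspace $L\subset V$ with the following properties.
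\begin{enumerate}
\item For every $\eta>0$ there are $R\ge1$ and a measurable, equivariant choice of \emph{good} tiles, with $P^0(\tau_0\text{ is not good})<\eta$, such that
\[
\dist(\gamma,L)\le\eta|\gamma|+R
\]
whenever $\gamma$ is the difference of the addresses of two good tiles.
\item Up to a nonzero constant factor, $\Delta(f)$ is the determinant of $f|_L\colon L\to\R^d$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $b$ and $l_k$ from the Drift Lemma, and let $L$ be the span of the $l_k$. Note that $b(l_k)=e_k$. Put
\[
E(x,x')=g(x')-g(x)-\sum_k(x'_k-x_k)l_k.
\]
For an event $A$, write $x\in A$ if $A$ holds when the marked point is moved to $x$. We prove by induction on $k$ that for every $\eta>0$ there are $R$ and an event $A$, with $\mu_b(A)>1-\eta$, such that
\begin{equation}\label{eq:lusin}
|E(x,x')|\le\eta|x-x'|+R\quad\text{if }x,x'\in A\text{ and }x-x'\in\R^k\times\{0\}.
\end{equation}

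The case $k=0$ is trivial. Let $A'$ and $R'$ work for $k$ and $\eta/5$. Let $A$ consist of the points $x$ satisfying:
\begin{itemize}
\item $|E(x,x+se_{k+1})|\le\eta|s|/5+R_1$ for all $s$;
\item for all $S\ge R_1$, more than three quarters of $x+[-S,S]e_{k+1}$ lies in $A'$.
\end{itemize}
By the Drift Lemma, the Birkhoff Theorem and Markov's inequality, $\mu_b(A)>1-\eta$ if $R_1$ is large. Let $x,x'\in A$ differ only in the first $k+1$ coordinates, and take $S=R_1+2|x-x'|$. The two segments then contain points $\tilde x,\tilde x'\in A'$ with the same $(k+1)$st coordinate. Adding the estimates for $E(x,\tilde x)$, $E(\tilde x,\tilde x')$ and $E(\tilde x',x')$ gives \eqref{eq:lusin} for $k+1$.

Now take $k=d$, and call a tile good if its $b$-box meets $A$ in positive measure. Since $x-x'=b(g(x)-g(x'))$, this gives (1) after adjusting $\eta$ and $R$.

For (2), let $f$ be a positive weight and $K=(f_j(l_k))_{j,k}$. Root the tiling at a good tile. Good tiles then satisfy
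\[
f(g(\tau))=Kb(g(\tau))+O\bigl(\eta|b(g(\tau))|+R\bigr).
\]
By the ergodic theorem, their densities in the $b$-tiling and in the $f$-tiling are $\rho/\Delta(b)$ and $\rho/\Delta(f)$, where $\rho=P^0(\tau_0\text{ is good})>0$. Count the good tiles whose $b$-boxes lie in a large ball, and then let $\eta\to0$. We obtain $\Delta(f)\le\Delta(b)|\det K|$. In particular $K$ is invertible, so we may exchange $b$ and $f$ to get the opposite inequality.

Thus $\Delta(f)^2=\Delta(b)^2(\det K)^2$ on an open set of $f$, and hence identically. So $\Delta(f)=\pm\Delta(b)\det K$ as polynomials.
\end{proof}

\section{Entropy and the proof of Theorem~\ref{thm:main}}\label{sec:necessity}

\subsection{Relations}
We keep the notation of Section~\ref{sec:structure}, and assume in this subsection and the next that $\Delta$ is irreducible.

A \emph{relation} is a weight $f$, integer valued on $G$, such that $\Delta(f)=0$ and $\Delta(f;\pi_j)>0$ for some $j$. By Proposition~\ref{prop:flat}(2), $f|_L$ has rank $d-1$. So there is a nonzero linear form $\psi_f$ on $\R^d$, unique up to scale, such that $\psi_f\circ f$ vanishes on $L$. Define
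\[
H=\bigcap_{f\text{ a relation}}\ker(\psi_f\circ f)\supset L.
\]

\begin{prop}[Rigidity]\label{prop:rigid}
If $H=L$, there is a nontrivial partition of the tiling space with zero entropy for the $\Z^d$ subaction.
\end{prop}

\begin{proof}
Choose a finite set $\mathcal R$ of relations for which the forms $\psi_f\circ f$ span the annihilator of $L$. Below, $C$ denotes constants depending only on $L$, $\mathcal R$, and the lengths and frequencies of the tiles. Take good tiles as in Proposition~\ref{prop:flat}, with $\eta$ small in terms of these constants.

Let $f\in\mathcal R$, and choose $j$ so that $\tilde f=(f;\pi_j)$ has $\Delta(\tilde f)>0$. In the $\tilde f$-tiling all corners have integer coordinates in the directions other than $j$. It therefore suffices to consider the lines parallel to $e_j$ indexed by $y\in\Z^{d-1}$.

Since $\Delta(f)=0$, every tile with a nonempty $\tilde f$-box has $f_j(a_j(\tau))=0$. By Lemma~\ref{lem:deform}(2), $f_j\circ g_j$ has a constant integer value $\theta(y)$ on the line $y$. Call a line \emph{good} if good tiles occupy more than half of it, in asymptotic density. For small $\eta$, good lines exist almost surely, by the Birkhoff Theorem and ergodicity. Put
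\[
S_f=\{(\theta(y),y)\colon\text{the line }y\text{ is good}\}\subset\Z^d,
\]
with $\theta(y)$ written in the $j$th place.

Two good lines $y,y'$ pass through good tiles at some common $j$th coordinate. The difference $\gamma$ of the addresses of these tiles has $|\tilde f(\gamma)|\le|y-y'|+C$. Since $\tilde f$ is injective on $L$,
\[
|\gamma|\le C\bigl(|\tilde f(\gamma)|+\dist(\gamma,L)\bigr)\le C\bigl(|y-y'|+\eta|\gamma|+R\bigr).
\]
So $|\gamma|\le C(|y-y'|+R)$. Also $|\psi_f(f(\gamma))|\le C\dist(\gamma,L)$, and $f(\gamma)$ is within $C$ of $(\theta(y),y)-(\theta(y'),y')$. Therefore
\begin{equation}\label{eq:graph}
|\psi_f(z-z')|\le C\eta|z-z'|+CR\quad\text{for all }z,z'\in S_f.
\end{equation}

For a constant $R'$, define
\[
\Gamma=\{\gamma\in G\colon\dist(f(\gamma),S_f)\le R'\text{ for all }f\in\mathcal R\}.
\]
If $R'$ is large, then $0\in\Gamma$ on a set of positive measure, so $\Gamma$ is almost surely nonempty. By \eqref{eq:graph} and the choice of $\mathcal R$, any $\gamma,\gamma'\in\Gamma$ satisfy
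\[
\dist(\gamma-\gamma',L)\le C\eta|\gamma-\gamma'|+C(R+R').
\]
Since $\pi$ is injective on $L$ and $\eta$ is small, this gives
\begin{equation}\label{eq:discrete}
|\gamma-\gamma'|\le C\bigl(|\pi(\gamma-\gamma')|+R+R'\bigr).
\end{equation}

The position of $\Lambda=\pi(\Gamma)$ relative to the tiling does not depend on the root. So $\Lambda$ is a nonempty stationary point process and a factor of the tiling. By \eqref{eq:discrete} it has boundedly many points in each unit cube. For small $\delta$, the event that $\Lambda$ meets $[0,\delta)^d$ therefore defines a nontrivial partition.

We count the names of this partition on $\Z^d\cap[0,N)^d$. Suppose that $\pi(\gamma_0)$ is a point of $\Lambda$ in the window $[0,N)^d$. By \eqref{eq:discrete}, all other points in the window come from addresses within $O(N)$ of $\gamma_0$. The part of $\Gamma-\gamma_0$ in this range is determined by the parts of the sets $S_f-f(\gamma_0)$ in a ball of radius $O(N)$. Each of these is the graph of a partial function from $\Z^{d-1}$ to $\Z$. So there are $\exp(O(N^{d-1}\log N))$ possibilities.

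For each possibility, as the position of $\pi(\gamma_0)$ ranges over the window, the name changes only across polynomially many coordinate hyperplanes. The total number of names is $\exp(o(N^d))$.
\end{proof}

\subsection{Growing the tree}
The dimension condition in the next proof is a linear form of Postnikov's dragon marriage condition \cite{Postnikov}.

\begin{prop}\label{prop:grow}
If $H\neq L$, then the types that occur contain a rainbow tree.
\end{prop}

\begin{proof}
Choose $H'$ of dimension $d+1$ with $L\subset H'\subset H$. Write $e^*_{j,c}$ for the coordinate forms on $V_j$. We make two observations.

First, \emph{a type $c$ occurs if and only if the forms $e^*_{1,c_1},\dots,e^*_{d,c_d}$ are independent on $H'$.} If $c$ occurs, they are independent on $L$ by Proposition~\ref{prop:flat}(2). If it does not, choose a minimal set $J$ of directions such that no occurring type agrees with $c$ on $J$. Let $f_j=e^*_{j,c_j}$ for $j\in J$, and let $f_i$ be any positive integer form for $i\notin J$. Then $\Delta(f)=0$, while minimality gives $\Delta(f;\pi_j)>0$ for $j\in J$. So $f$ is a relation, and $f_1\wedge\dots\wedge f_d$ vanishes on $H'$. By multilinearity it vanishes for arbitrary $f_i$, $i\notin J$, and in particular for $f_i=e^*_{i,c_i}$.

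Second, \emph{for every nonempty set $J$ of directions, the restrictions to $H'$ of the forms $e^*_{j,c}$, with $j\in J$ and $c\in C_j$, span a space of dimension at least $|J|+1$.} This is clear when $|J|=d$. If it failed for a smaller $J$, these forms would vanish on a $(d-|J|)$-dimensional subspace of $L$. The matrix of $f|_L$ would then be block triangular in a fixed basis, and $\Delta$ would factor.

For an occurring type $c$, let $n(c)$ be a nonzero vector of $H'$ annihilated by its $d$ coordinate forms. We construct trees of occurring types $c^0,\dots,c^m$, whose edges have $m$ distinct labels, such that $n(c^0),\dots,n(c^m)$ are independent. Any occurring type serves as $c^0$.

Suppose that $m<d$, and let $J$ be the set of the $d-m$ unused labels. The forms on $H'$ that annihilate all the $n(c^i)$ make up a space of dimension $d-m$. By the second observation, there are $j\in J$, $c\in C_j$ and $i\le m$ with $e^*_{j,c}(n(c^i))\neq0$. This form and the $d$ forms of $c^i$ are a basis of $(H')^*$.

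Let $c^{m+1}$ be $c^i$ with its $j$th entry changed to $c$. It occurs, by the first observation, and it is $j$-adjacent to $c^i$. The types $c^0,\dots,c^m$ all have the same $j$th entry. Its coordinate form annihilates $n(c^0),\dots,n(c^m)$ but not $n(c^{m+1})$, so independence is preserved. At $m=d$ we have a rainbow tree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The Poisson action is free, so (1) implies (2). Theorem~\ref{thm:tree} shows that (3) implies (1).

Assume (2). For each commensurability class of $j$th sides, choose a length $\ell_{j,c}$ of which all its members are integer multiples. By general position these lengths are rationally independent. Each box of $\CT$ is a grid of boxes of a single type, and a rainbow tree of these types gives one in $\CT$. So we may assume that the tiles are those of Section~\ref{sec:structure}.

For every nonempty set $J$ of directions, the $\Z^J$ subaction of the Poisson action is an independent, identically distributed process. Thus all these subactions have completely positive entropy. We prove by induction on $d$ that, in a tiling factor of any action with this property, the occurring types contain a rainbow tree. Such a factor is ergodic in each coordinate direction, so Section~\ref{sec:structure} applies.

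Suppose that $\Delta$ is irreducible, as it always is when $d=1$. Proposition~\ref{prop:rigid} rules out $H=L$, and Proposition~\ref{prop:grow} gives the tree.

Otherwise, being multilinear, $\Delta$ is the product of multilinear forms in $(f_j)_{j\in J}$ and $(f_j)_{j\in J'}$, for complementary nonempty sets $J,J'$. The set of occurring types is then the product of its projections to $J$ and $J'$. These projections are the sets of types occurring in the sections of the tiling by $\R^J$ and $\R^{J'}$, which are factors of the corresponding subactions. By induction they contain rainbow trees $\CV$ and $\CV'$. For any $r\in\CV$ and $r'\in\CV'$, the set $(\CV\times\{r'\})\cup(\{r\}\times\CV')$ is a rainbow tree of occurring types. \qed

\section{Tilings by squares and the proof of Theorem~\ref{thm:squares}}\label{sec:squares}

\subsection{Necessity}
Suppose that the Poisson action is tiled by squares. Let $s_i$ be the sides that appear, with densities $\rho_i>0$.

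There are rationally independent numbers $\ell_c>0$ with $s_i=\sum_cm_{ic}\ell_c$ and $m_{ic}\in\Z_{\ge0}$. To see this, let $E$ be the rational span of the $s_i$. Choose a basis of rational linear forms on $E$, all close to the inclusion $E\to\R$, having that inclusion as a positive combination. Then take the dual basis, divided by a suitable integer.

Cut each square into rectangles $\ell_c\times\ell_{c'}$. The frequency polynomial has matrix $\sum_i\rho_im_{ic}m_{ic'}$, which has rank $\dim E$. If this rank is at least two, $\Delta$ is irreducible. By Proposition~\ref{prop:flat}(2) it is then a $2\times2$ determinant, and so has rank two. Hence $\dim E\le2$.

If the $s_i$ fell into at most two commensurability classes, the squares would be in general position. No two squares are $j$-adjacent, so this would contradict Theorem~\ref{thm:main}. Thus three of the $s_i$ are pairwise incommensurable, and they are rationally dependent.

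\subsection{Tilings from hives}
For the converse, pass to integer multiples so that the three sides are $a$, $b$ and $a+b$, with $a/b$ irrational. Triangulate the plane with vertices $\Z^2$ and edges parallel to $e_1$, $e_2$ and $e_1+e_2$. Let $u\colon\Z^2\to\Z$, extended affinely to each triangle, be strictly convex across every edge. Put
\[
x=b\,\partial_1u-a\,\partial_2u,\qquad y=an_1+bn_2.
\]
To each edge associate a rectangle, bounded horizontally by the values of $x$ on its two sides and vertically by the values of $y$ at its endpoints.

Across the three kinds of edge, $\nabla u$ jumps by nonzero integer multiples of $(0,1)$, $(1,0)$ and $(1,-1)$. The rectangles are therefore rows of squares of side $a$, $b$ and $a+b$, respectively. Along a level line of $y$, the function $x$ is a derivative of the convex function $u$, and so it increases from $-\infty$ to $+\infty$. Thus the rectangles tile the plane.

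The function $u_0=3(n_1^2-n_1n_2+n_2^2)$ has second difference $3$ across every edge. Its tiling $\CN$ is periodic under a lattice $\Lambda_0$, the image of the translations of $\Z^2$. This lattice has no nonzero horizontal vector, so $\R\times\{0\}$ is dense in $\R^2/\Lambda_0$. Hence so is $(a\Z+b\Z)\times\{0\}$.

\begin{lem}\label{lem:phase}
Let $\epsilon>0$ and let $Q$ be a sufficiently large square. For each $\theta\in\R^2$ there is a tiling, taken from a finite list, that agrees with $\CN$ outside $Q$ and has the following property. For all $p\in Q$ outside a set of area $\epsilon|Q|$, the disc $B(p,1/\epsilon)$ lies in $Q$, and on it the tiling agrees with $\CN+\theta+\delta$ for some $|\delta|<\epsilon$.
\end{lem}

\begin{proof}
By compactness of $\R^2/\Lambda_0$ it suffices to treat one $\theta$. By density and recurrence, there are integers $m_i^-<0<m_i^+$, $i=1,2$, such that all four vectors $(bm_1^\pm-am_2^\pm,0)$ are within $\epsilon$ of $\theta$ modulo $\Lambda_0$.

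Let $Z_i$ be a smooth periodic function with $|Z_i''|\le1/4$, whose slope is $m_i^+$ or $m_i^-$ except on two intervals of fixed length in each period. The period may be arbitrarily long. Put
\[
F(n)=\chi(n)\bigl(Z_1(n_1)+Z_2(n_2)\bigr),
\]
where $\chi$ is a compactly supported cutoff. We take $\chi$ to vary so slowly that the Hessian of $F$ has norm at most $1/2$ and $|\nabla F|$ is bounded in terms of the $m_i^\pm$. The required width of the cutoff does not depend on the size of its support.

The second differences of $\lfloor F\rfloor$ across edges are less than $3$ in absolute value. So $u=u_0+\lfloor F\rfloor$ defines a tiling. Where $F$ is affine with integer gradient $(m_1,m_2)$, the rectangles are those of $\CN$ translated by $(bm_1-am_2,0)$.

The rectangle of an edge at $n$ lies at bounded distance from a fixed invertible linear image of $n$, with a bound independent of the periods and of $Q$. Take the periods long, then $Q$ large, and let $\chi$ be supported just inside the preimage of $Q$.
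\end{proof}

\subsection{Sufficiency}
Say that a tiling has \emph{depth} $R$ if it is obtained from $\CN$ by retiling finitely many patches, called \emph{islands}, that have diameter at most $R$ and are at least $1$ apart.

Set $R_1=1$. Given $R_n$, let $\epsilon_n=2^{-n}/(n+R_n+2)$. Choose a large square $K_n$ satisfying Lemma~\ref{lem:phase} for $\epsilon_n$, and let $R_{n+1}=\diam K_n$. Take Rohlin towers with bases $B_n$, errors less than $2^{-n}$, and square shapes $Q_n$ of side at least $2^n(n+R_{n+1}+\diam Q_{n-1})$. We assign measurably to each $\omega\in B_n$ a tiling $y_n(\omega)$ of depth $R_n$, starting with $y_1=\CN$.

Let $\omega\in B_{n+1}$ and start from $\CN$. Do the following for each $v$ with $T_v\omega\in B_n$ and $v+Q_n\subset Q_{n+1}$.
\begin{enumerate}
\item Pack $v+Q_n$ with $\Lambda_0$-translates of $K_n$, at distance at least $1$ from each other and from the boundary. As $K_n$ is large, they can cover all but a proportion $O(2^{-n})$.
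\item Retile each of these squares by Lemma~\ref{lem:phase}, with $\theta=v$.
\item Consider each island of $y_n(T_v\omega)+v$. If its $1$-neighborhood lies in one of the squares, and the tiling from the previous step agrees there with $\CN+v+\delta$ for some $|\delta|<\epsilon_n$, insert the island translated by $\delta$.
\end{enumerate}
The inserted islands do not overlap, and the result $y_{n+1}(\omega)$ has depth $R_{n+1}$. For all but a proportion $O(2^{-n})$ of the points $p\in v+Q_n$, it agrees with $y_n(T_v\omega)+v$ on $B(p,n)$, up to a translation of size less than $2^{-n}$.

Define $\Phi_n(T_t\omega)=y_n(\omega)-t$ on the $n$th tower. By the Borel--Cantelli Lemma, $\Phi_n(x)$ converges to a tiling for almost every $x$. Also, for almost every $x$ and every $t$, we have $\Phi_n(T_tx)=\Phi_n(x)-t$ for all large $n$. The limit is the required equivariant map. \qed

\end{document}
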